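\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\SG{{\rm SG}}

\title[A short proof of the minimal gap theorem]{A short proof of the minimal gap theorem\\ for the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso Ruiz proved that no two distinct Dirichlet or Neumann eigenvalues of the Laplacian on the Sierpi\'nski gasket are closer than the two lowest ones. We give a short proof that covers both boundary conditions at once. It consists of a product formula for the difference of two eigenvalues, one induction, and one numerical inequality that is checked by hand. It also shows that no other pair of eigenvalues attains the minimum.
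\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of the standard Laplacian on the Sierpi\'nski gasket ($\SG$) are generated by the two inverse branches of the polynomial $R(z)=z(5-z)$. This mechanism, known as spectral decimation, was found by Rammal and Toulouse~\cite{RT82} and turned into a full description of the spectrum by Fukushima and Shima~\cite{FS92}. Among its best known consequences are the very large gaps in the spectrum, which are studied for instance in~\cite{GRS01,Str05,HSTZ12}.

\medskip

How small a gap can be was determined by Alonso Ruiz~\cite{AR22}: under either boundary condition, the least distance between distinct eigenvalues is the spectral gap. Her argument compares spacings in the spectra of the approximating graphs. For Dirichlet conditions it takes a double induction, two monotonicity lemmas for ratios of iterates, and a computer evaluation of eleven spacings. Neumann conditions are treated separately. More recently, Akwei~\cite{Akw25} gave criteria for the infimum of the spacings to be positive, or zero, on fractals with spectral decimation. These do not determine a positive infimum, and we know of no second proof of the sharp result.

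\medskip

The purpose of this note is to give a simpler one. We measure the distance between two graph eigenvalues by the distance between the eigenvalues on $\SG$ that they generate. This distance is given by an explicit product with monotone factors (Lemma~\ref{L:product}). As a result, a gap inherited from one level never shrinks at the next, and every newly created gap can be compared directly with a gap at level two. Only one comparison is close, and three factors of the product decide it (Lemma~\ref{L:number}).

\medskip

Several ingredients come from earlier work. The use of convexity together with the symmetry of the two branches is from~\cite{AR22}, as is the division into inherited gaps, gaps next to $3$, and the gap next to $5$. The limit function $\psi$ used below is a standard tool in spectral decimation, see~\cite{FS92,Str06}; it is a local inverse of the Poincar\'e function of $R$, cf.~\cite{DGV12}. Products along backward orbits of $R$ also appear in~\cite{Akw25}. Our contribution is to run the induction after applying $\psi$, which removes the auxiliary inductions and the computer calculation. The only result we quote is the description of the spectrum.

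\medskip

Section~\ref{S:prel} recalls that description. Section~\ref{S:small} contains the theorem and its proof, and Section~\ref{S:end} has some closing comments.

\section{Preliminaries and useful facts}\label{S:prel}

Let $\Delta_m u(v)=\sum_{w\sim v}(u(w)-u(v))$ be the Laplacian of the level $m$ graph approximation of $\SG$. Under Dirichlet conditions $u$ vanishes at the three boundary vertices, and under Neumann conditions the sum is doubled at those vertices. As in~\cite{AR22}, we normalize the Laplacian on $\SG$ by $\Delta=\lim_{m}5^m\Delta_m$. By eigenvalues we mean those of the non-negative operators $-\Delta_m$ and $-\Delta$, listed without multiplicity.

\subsection{Inverse functions}
The inverse branches of $R$ are
\[
\Phi_\pm(z)=\tfrac12\big(5\pm\sqrt{25-4z}\big),
\]
and we only need them on $[0,5]$. There $\Phi_-$ is strictly increasing, $\Phi_+=5-\Phi_-$, and
\begin{equation}\label{E:ranges}
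0\le\Phi_-(z)<2,\qquad 3.6<\Phi_+(z)\le 5,\qquad z/5\le\Phi_-(z)\le z/3.
\end{equation}
The last bounds follow from $\Phi_-(z)\Phi_+(z)=z$. Throughout, a subscript on a point $z\in[0,5]$ denotes iteration of $\Phi_-$, so that $z_0=z$ and $z_{k+1}=\Phi_-(z_k)$. We put
\[
\psi(z):=\lim_{k\to\infty}5^kz_k .
\]
By Lemma~\ref{L:product} below, this limit exists and is strictly increasing in $z$. Clearly
\begin{equation}\label{E:functional}
\psi(0)=0\qquad\text{and}\qquad 5\psi(\Phi_-(z))=\psi(z).
\end{equation}

\subsection{Eigenvalues}
We use spectral decimation in the following form, see~\cite[Theorems 3.1 and 5.1]{FS92}, \cite[Section 5]{Kig98} and~\cite[Chapter 3]{Str06}. Let $E_m\subset[0,5]$ be the set of eigenvalues of $-\Delta_m$ other than $6$. Then, for $m\ge1$,
\begin{equation}\label{E:recursion}
E_1=\{p,q\},\qquad E_{m+1}=\Phi_-(E_m)\cup\Phi_+(E_m)\cup C_{m+1},
\end{equation}
where
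\[
\begin{array}{lll}
\text{Dirichlet:}&\quad (p,q)=(2,5),&\quad C_2=\{5\}\ \text{ and }\ C_m=\{3,5\}\ \text{ for } m\ge3;\\[3pt]
\text{Neumann:}&\quad (p,q)=(0,3),&\quad C_m=\{3\}\ \text{ for } m\ge 2.
\end{array}
\]
The set of eigenvalues of $-\Delta$ is
\begin{equation}\label{E:spectrum}
\bigcup_{m\ge1}5^m\psi(E_m).
\end{equation}

\medskip

By~\eqref{E:functional} and~\eqref{E:recursion}, the sets in this union increase with $m$. Moreover, since $\Phi_-$ is increasing and all points of $E_{m+1}$ outside $\Phi_-(E_m)$ are at least $3$, the two smallest points of $E_m$ are $p_{m-1}<q_{m-1}$ for every $m$. Hence the two lowest eigenvalues of $-\Delta$ are $5\psi(p)<5\psi(q)$. We write
\[
d_m(x,y):=5^m|\psi(y)-\psi(x)|\qquad\text{and}\qquad g:=d_1(p,q),
\]
so that $g$ is the spectral gap.

\section{Small gaps}\label{S:small}

\subsection{Minimal eigenvalue spacing}
Following~\cite{AR22}, we denote the two lowest Dirichlet eigenvalues by $\lambda_0^{(2)}=5\psi(2)$ and $\lambda_0^{(5)}=5\psi(5)$, and the lowest non-zero Neumann eigenvalue by $\lambda_0^{(6)}=5\psi(3)$.

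\begin{theorem}\label{T:main}
We have
\begin{align*}
\min\{|\lambda-\lambda'|\colon \lambda\ne\lambda'\text{ \rm Dirichlet eigenvalues}\}&=\lambda_0^{(5)}-\lambda_0^{(2)},\\
\min\{|\lambda-\lambda'|\colon \lambda\ne\lambda'\text{ \rm Neumann eigenvalues}\}&=\lambda_0^{(6)}.
\end{align*}
In each case, only the two lowest eigenvalues attain the minimum.
\end{theorem}

\begin{proof}
In each case the right-hand side is $g$, the distance between the two lowest eigenvalues. Since the union~\eqref{E:spectrum} is increasing, any two eigenvalues $\lambda<\lambda'$ can be written as $5^m\psi(x)$ and $5^m\psi(y)$ with $x<y$ in the same set $E_m$. Lemma~\ref{L:induction} gives $\lambda'-\lambda=d_m(x,y)\ge g$, with equality only if $\lambda=5^m\psi(p_{m-1})=5\psi(p)$ and $\lambda'=5^m\psi(q_{m-1})=5\psi(q)$.
\end{proof}

\begin{remark}
The limit displayed for $\lambda_0^{(6)}$ in formula (3.1) of the arXiv version of~\cite{AR22} equals $125\psi(3)$, which is the lowest Dirichlet $6$-series eigenvalue. The quantity defined there in words, and obtained in the proof there, is the lowest non-zero Neumann eigenvalue $5\psi(3)$.
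\end{remark}

\subsection{Key properties of the limit function}

\begin{lemma}\label{L:product}
For $x,y\in[0,5]$,
\begin{equation}\label{E:product}
\psi(y)-\psi(x)=(y-x)P(x,y),\qquad\text{where}\quad P(x,y):=\prod_{k=1}^\infty\frac{5}{5-x_k-y_k}.
\end{equation}
The function $P$ is positive and strictly increasing in each variable. If $x\neq y$, then
\begin{equation}\label{E:inherit}
d_{m+1}\big(\Phi_+(x),\Phi_+(y)\big)>d_{m+1}\big(\Phi_-(x),\Phi_-(y)\big)=d_m(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Since $y_{k-1}-x_{k-1}=R(y_k)-R(x_k)=(y_k-x_k)(5-x_k-y_k)$, we have
\[
5^n(y_n-x_n)=(y-x)\prod_{k=1}^n\frac{5}{5-x_k-y_k}.
\]
By~\eqref{E:ranges}, $0\le x_k+y_k\le10\cdot3^{-k}$, so the product converges as $n\to\infty$. Taking $x=0$ shows that $\psi$ exists, and~\eqref{E:product} follows. Each factor is at least $1$ and strictly increasing in $x$ and in $y$, hence so is $P$.

The equality in~\eqref{E:inherit} is~\eqref{E:functional}. The inequality follows from~\eqref{E:product} and the monotonicity of $P$, because $|\Phi_+(y)-\Phi_+(x)|=|\Phi_-(y)-\Phi_-(x)|$ and $\Phi_+>\Phi_-$.
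\end{proof}

The next lemma is the one close comparison. It is needed only for Dirichlet conditions.

\begin{lemma}\label{L:number}
Let $b:=\Phi_+(2)=\frac12(5+\sqrt{17})$. Then $d_2(b,5)>d_1(2,5)$.
\end{lemma}

\begin{proof}
Write $p=2$ and $q=5$, and note that $4.56<b<4.562$ and $5-b=2/b$. By~\eqref{E:product}, $d_2(b,5)=(50/b)P(b,q)$ and $d_1(2,5)=15P(p,q)$. So we must show that
\[
\frac{P(b,q)}{P(p,q)}=\prod_{k=1}^\infty\Big(1+\frac{b_k-p_k}{5-b_k-q_k}\Big)>\frac{3b}{10}.
\]
All factors exceed $1$ because $b_k>p_k$, and we keep only the first three. We have
\[
\begin{array}{lll}
p_1<0.44,&\quad p_2<0.09,&\quad p_3<0.02,\\
b_1>1.20,&\quad b_2>0.25,&\quad b_3>0.05,\\
q_1>1.38,&\quad q_2>0.29,&\quad q_3>0.05.
\end{array}
\]
Each bound is verified, from left to right, by one evaluation of $R$, which is increasing on $[0,2]$. For instance, $R(1.2)=4.56<b$ gives $b_1>1.2$, and then $R(0.25)=1.1875<1.2$ gives $b_2>0.25$. The other values needed are $R(0.44)=2.0064$, $R(0.09)=0.4419$, $R(0.02)=0.0996$, $R(1.38)=4.9956$, $R(0.29)=1.3659$ and $R(0.05)=0.2475$. Therefore
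\[
\frac{P(b,q)}{P(p,q)}>\Big(1+\frac{76}{242}\Big)\Big(1+\frac{16}{446}\Big)\Big(1+\frac{3}{490}\Big)=\frac{235161}{171710}>1.369>\frac{3b}{10}.\qedhere
\]
\end{proof}

\subsection{Small gaps at finite level}
Both boundary conditions are now handled by the same induction.

\begin{lemma}\label{L:induction}
If $m\ge1$ and $x<y$ belong to $E_m$, then $d_m(x,y)\ge g$. Equality is possible only for $(x,y)=(p_{m-1},q_{m-1})$.
\end{lemma}

\begin{proof}
For $m=1$ this is the definition of $g$. Assume the claim for $m$, and let $x<y$ be points of $E_{m+1}$. As $\psi$ is strictly increasing, we may assume that they are consecutive.

\medskip

\noindent(a) \emph{Both points lie in $\Phi_-(E_m)$, or both lie in $\Phi_+(E_m)$.} By~\eqref{E:inherit} and the induction hypothesis, $d_{m+1}(x,y)\ge g$. Equality forces the branch to be $\Phi_-$ and $(x,y)=(p_m,q_m)$.

\medskip

\noindent(b) \emph{The points satisfy $x\le3\le y$.} We first check that
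\begin{equation}\label{E:central}
5^{m-1}(y-x)>1>q_1-p_1 .
\end{equation}
The difference $q_1-p_1$ is $\frac12(\sqrt{17}-\sqrt5)$ or $\frac12(5-\sqrt{13})$, and both are less than $1$. By~\eqref{E:ranges}, the only possible point of $E_{m+1}$ in $[2,3.6]$ is $3$. Thus $y-x>0.6$, which is enough if $m\ge2$. If $m=1$, then $y-x>1$, because the Dirichlet set $E_2$ has no point in $[2,3.6]$ and the Neumann set $E_2$ has no point other than $3$ in $[2,4]$.

Next, $q\in E_m$ by~\eqref{E:recursion}, so $q_1\in E_{m+1}$. Since $q_1<y$ and $x,y$ are consecutive, we have $p_1<q_1\le x<y$. Now~\eqref{E:central} and Lemma~\ref{L:product} give
\[
d_{m+1}(x,y)=5^{m+1}(y-x)P(x,y)>25(q_1-p_1)P(p_1,q_1)=d_2(p_1,q_1)=g.
\]

\medskip

\noindent(c) \emph{Neither of the above holds.} All points of $E_{m+1}$ below $3$ lie in $\Phi_-(E_m)$, so $3<x<y$ and one of the two points is not in $\Phi_+(E_m)$. By~\eqref{E:recursion}, this happens only under Dirichlet conditions, with $y=5$ and
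\[
x=\max\Phi_+(E_m)=\Phi_+(p_{m-1})=5-p_m.
\]
By~\eqref{E:ranges}, $5^{1-m}p_1\le p_m\le p_1$. Since $5-p_1=b$, Lemmas~\ref{L:product} and~\ref{L:number} give
\[
d_{m+1}(x,y)=5^{m+1}p_m\,P(5-p_m,5)\ge25\,p_1P(5-p_1,5)=d_2(b,5)>g.\qedhere
\]
\end{proof}

\section{Conclusion and final remarks}\label{S:end}

The Dirichlet case is delicate on the graphs because the gap just below $5$ is shorter than the spectral gap of $\Delta_m$, as observed in~\cite{AR22}. The factor $P$ records exactly how much this gap is stretched in the limit, and case (c) shows that its first occurrence is the worst one. What is left, Lemma~\ref{L:number}, is itself an instance of Theorem~\ref{T:main}: it compares two actual gaps of the Dirichlet spectrum, approximately $26.17$ and $26.05$. Their closeness explains why a little arithmetic remains in the proof.

\medskip

The induction uses the quadratic form of $R$ through the identity $\Phi_+=5-\Phi_-$ and the monotonicity of $P$. An extension to other fractals would need a substitute for the resulting inequality~\eqref{E:inherit}. Spectral decimation alone does not provide one, since by~\cite{Akw25} the spacings on the level three Sierpi\'nski gasket have infimum zero.

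\begin{thebibliography}{10}

\bibitem{Akw25}
B.~Akwei, \emph{Minimal spacing of eigenvalues on fractals}, preprint (2025), arXiv:2503.05610.

\bibitem{AR22}
P.~Alonso Ruiz, \emph{Minimal gap in the spectrum of the Sierpi\'nski gasket}, Int. Math. Res. Not. IMRN (2022), arXiv:2105.00143.

\bibitem{DGV12}
G.~Derfel, P.~J. Grabner, and F.~Vogl, \emph{Laplace operators on fractals and related functional equations}, J. Phys. A \textbf{45} (2012), no.~46, 463001.

\bibitem{FS92}
M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the Sierpi\'nski gasket}, Potential Anal. \textbf{1} (1992), no.~1, 1--35.

\bibitem{GRS01}
M.~Gibbons, A.~Raj, and R.~S. Strichartz, \emph{The finite element method on the Sierpinski gasket}, Constr. Approx. \textbf{17} (2001), no.~4, 561--588.

\bibitem{HSTZ12}
K.~E. Hare, B.~A. Steinhurst, A.~Teplyaev, and D.~Zhou, \emph{Disconnected Julia sets and gaps in the spectrum of Laplacians on symmetric finitely ramified fractals}, Math. Res. Lett. \textbf{19} (2012), no.~3, 537--553.

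\bibitem{Kig98}
J.~Kigami, \emph{Distributions of localized eigenvalues of Laplacians on post critically finite self-similar sets}, J. Funct. Anal. \textbf{156} (1998), no.~1, 170--198.

\bibitem{RT82}
R.~Rammal and G.~Toulouse, \emph{Random walks on fractal structures and percolation clusters}, J. Physique Lett. \textbf{44} (1983), L13--L22.

\bibitem{Str05}
R.~S. Strichartz, \emph{Laplacians on fractals with spectral gaps have nicer Fourier series}, Math. Res. Lett. \textbf{12} (2005), no.~2, 269--274.

\bibitem{Str06}
R.~S. Strichartz, \emph{Differential equations on fractals: a tutorial}, Princeton University Press, Princeton, NJ, 2006.

\end{thebibliography}
\end{document}
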